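\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\A}[1]{\textbf{A}\ref{#1}}

\title{Pathwise contraction for McKean--Vlasov equations\\ without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study McKean--Vlasov equations on $\R^d$ without confinement. The interaction is the sum of an odd force that is $L$-dissipative and $\Lambda$-Lipschitz, and an odd measurable force bounded by $G$. Neither has to be a gradient. We prove that two solutions with the same mean and the same noise approach each other almost surely at the rate $L-5G\sqrt\Lambda$, whenever this number is positive. The estimate is false if $5$ is replaced by a number below $2/\sqrt\pi$. We also obtain dimension-free exponential convergence in all Wasserstein distances and in total variation, and uniform in time propagation of chaos in relative entropy. This improves a theorem of Durmus, Eberle, Guillin and Schuh, in which the first force has to be linear and the second one Lipschitz. As a consequence, every odd Lipschitz interaction that is dissipative at large distances is exponentially ergodic, for fixed mean, above an explicit dimension-free temperature.

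\medskip\noindent
\textbf{\textit{Mathematics Subject Classification:}} 60H10, 60J60, 82C31
\end{abstract}

\section{Introduction}

This paper is about the long-time behaviour of the nonlinear stochastic differential equation
\begin{equation}\label{eq:sde}
\rmd X_t=b*\mu_t(X_t)\,\rmd t+\rmd B_t,\qquad \mu_t=\Law(X_t),
\end{equation}
and of the associated particle system
\begin{equation}\label{eq:particles}
\rmd X_t^{i,N}=\frac1N\sum_{j=1}^N b(X_t^{i,N}-X_t^{j,N})\,\rmd t+\rmd B^i_t,\qquad i\in\{1,\ldots,N\}.
\end{equation}
Here $b:\R^d\to\R^d$ is odd, and $B,B^1,\ldots,B^N$ are independent standard Brownian motions. There is no external force. The mean of $\mu_t$ is conserved, and any relaxation has to be produced by the interaction.

The classical case is $b=-\nabla W$ with $W$ strongly convex. Exponential convergence for fixed mean was proved there by Carrillo, McCann and Villani \cite{CMV03,CMV06} and by Malrieu \cite{Ma}. Degenerately convex potentials are treated in \cite{CMV03,CMV06,CGM,BGG}. Durmus, Eberle, Guillin and Schuh \cite{DEGS} went beyond convexity by means of sticky couplings. They consider
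\begin{equation}\label{eq:linear}
b(z)=-Lz+\gamma(z)
\end{equation}
with $\gamma$ bounded and Lipschitz. Their main theorem gives exponential contraction in the $L^1$ Wasserstein distance under a smallness condition that involves both $\|\gamma\|_\infty$ and the one-sided Lipschitz profile of $\gamma$. This condition forces $\|\gamma\|_\infty\le\sqrt L/8$, and the resulting rate is at most $L/4$.

The linearity of the principal part in \eqref{eq:linear} is a real restriction. For centred solutions, this part acts as the external force $-Lx$, so that only the small term $\gamma$ depends on the law. Equations with confinement and weak interaction are well understood; see \cite{Bu,EGZ,DEGZ,LWZ,LL}, and \cite{HW,HWX,CRT} for recent results on rough kernels, with explicit thresholds in \cite{HWX}. These works treat the dependence on the law as a perturbation of the dynamics with frozen law. If the principal part is far from linear, that dependence is as strong as the Lipschitz constant of $b$, which can be much larger than the contraction rate of the frozen dynamics. We know of no earlier result that covers bounded non-dissipative perturbations of a general dissipative interaction.

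We prove such a result. Let $b=b_0+\gamma$, where $b_0$ is $L$-dissipative and $\Lambda$-Lipschitz, and $\gamma$ is measurable with $|\gamma|\le G$. The ratio $\Lambda/L$ is arbitrary. If $c=L-5G\sqrt\Lambda>0$, then by Theorem \ref{thm:main} two solutions $X,Y$ with the same mean and the same Brownian motion satisfy
\[
|X_t-Y_t|\le \rme^{-ct}\big(3|X_0-Y_0|+M\,\E|X_0-Y_0|\big)\qquad\text{almost surely},
\]
with $M$ independent of the dimension. For all values of $L,\Lambda,G$, the rate in this estimate is optimal up to the value of the constant $5$. In the setting of \cite{DEGS} it is at least $3L/8$. We deduce that every odd Lipschitz interaction that is dissipative at large distances is exponentially ergodic at high temperature. We also give a version for $b_0$ of polynomial growth.

The proof uses the synchronous coupling, along which $b_0$ can be handled by symmetrization as in the convex case \cite{Ma,CGM}. The term $\gamma$ creates two errors. The first is controlled by a dimension-free Lipschitz bound for $\gamma*\mu_t$. The second is proportional to the total variation distance of the two laws, which we bound by their Wasserstein distance at slightly earlier times. This leads to a delay inequality of Halanay type \cite{Ha}.

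Several ingredients are borrowed. The smoothing of a rough kernel by the law is known from the well-posedness theory, see e.g.\ \cite{Han}. Our entropy bounds come from coupling by change of measure \cite{ATW,Wa}. A Wasserstein distance and a stronger norm are also estimated jointly in \cite{CRT}, in the presence of confinement. The splitting that takes us from $L^2$ to $L^1$ is in the spirit of \cite{GMM}.

The same delay inequality applies to \eqref{eq:particles}. If the initial law is $\mu_0^{\otimes N}$, then after recentring, the relative entropy of the $N$ particles with respect to $\mu_t^{\otimes N}$ is bounded uniformly in $t$ and $N$. This contains the rate $N^{-1/2}$ of \cite[Theorem 8]{DEGS}. Here we use the change of measure of Jabin and Wang \cite{JW}; entropy--cost estimates for bounded interactions appear in \cite{Hu}. We do not address the sharper rates for a fixed number of particles, which are obtained in \cite{LL,AL} under different hypotheses.

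Section \ref{sec:main} presents the results for \eqref{eq:sde}, Section \ref{sec:tools} the two main tools, and Section \ref{sec:chaos} the result for \eqref{eq:particles}. Section \ref{sec:proofs} contains the proofs, apart from the examples on optimality, which are in the appendix.

\paragraph*{Notation}
We write $\W_p$ for the Euclidean $L^p$ Wasserstein distance and $\|\xi\|_p$ for the $L^p$ norm of a random vector. The norm $\|\mu-\nu\|_{\TV}$ is the total mass of $|\mu-\nu|$. With $H$ the relative entropy, we put $\D(\nu|\mu)=\sqrt{2H(\nu|\mu)}$, so that Pinsker's inequality reads $\|\mu-\nu\|_{\TV}\le\D(\nu|\mu)$. Primes on random variables denote independent copies. The letter $C$ stands for numerical constants, which may change from line to line and depend on no parameter. By a solution of \eqref{eq:sde} we mean a weak solution for which $t\mapsto\E|X_t|$ is locally bounded.

\section{Long-time behaviour of the nonlinear equation}\label{sec:main}

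We work with the following class of interactions.

\begin{assumption}\label{a:structure}
We have $b=b_0+\gamma$ with odd Borel functions $b_0,\gamma:\R^d\to\R^d$. There are constants $0<L\le\Lambda$ and $G>0$ such that $|\gamma|\le G$ and, for all $x,y\in\R^d$,
\begin{align}
\langle x-y,b_0(x)-b_0(y)\rangle&\le-L|x-y|^2,\label{eq:diss}\\
|b_0(x)-b_0(y)|&\le\Lambda|x-y|.\label{eq:lip}
\end{align}
\end{assumption}

\begin{assumption}\label{a:small}
The number $c=L-5G\sqrt\Lambda$ is positive.
\end{assumption}

For example, let $d\ge2$, $A>0$ and $W(z)=\frac12|z|^2+\frac A2(\sum_iz_i^4)^{1/2}-G|z|$. Then $b=-\nabla W$, with $b(0)=0$, satisfies \A{a:structure} with $L=1$ and $\Lambda=1+3A$. This force is discontinuous, is not dissipative, and lies at infinite uniform distance from every linear map.

Since $b$ is odd, $\E\, b(X_t-X_t')=0$. Hence $\E X_t$ is constant along every solution.

\begin{theorem}[Pathwise contraction]\label{thm:main}
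Assume \A{a:structure} and \A{a:small}. For every integrable initial value, \eqref{eq:sde} has a strong solution, which is unique pathwise and in law. There is a numerical constant $C$ such that the following holds with $M=C\Lambda/G^2$. Let $X$ and $Y$ be solutions driven by the same Brownian motion, with marginal laws $\mu_t$ and $\nu_t$, and with $\E X_0=\E Y_0$. Then almost surely, for all $t\ge0$,
\begin{equation}\label{eq:pathwise}
|X_t-Y_t|\le \rme^{-ct}\big(3|X_0-Y_0|+M\,\W_1(\mu_0,\nu_0)\big).
\end{equation}
Moreover, for all $t>0$ and $p\in[1,\infty]$,
\begin{align}
\W_p(\mu_t,\nu_t)&\le(M+3)\,\rme^{-ct}\,\W_p(\mu_0,\nu_0),\label{eq:Wp}\\
\|\mu_t-\nu_t\|_{\TV}&\le M\,(t\wedge\Lambda^{-1})^{-1/2}\,\rme^{-ct}\,\W_1(\mu_0,\nu_0).\label{eq:TV}
\end{align}
There is exactly one stationary distribution with any prescribed mean.
\end{theorem}

\begin{proof} See Section \ref{sec:proofmain}. \end{proof}

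Note that $G$ can be any positive upper bound for $|\gamma|$, so one may give up some of the rate to reduce $M$.

\begin{remark}[Comparison with {\cite[Theorem 1]{DEGS}}]
In \cite{DEGS}, $b$ has the form \eqref{eq:linear} with $\langle x-y,\gamma(x)-\gamma(y)\rangle\le\kappa(|x-y|)|x-y|^2$. Radii $0\le R_0<R_1$ are chosen there such that $\kappa(r)-L\le-4/(R_1(R_1-R_0))$ for $r\ge R_1$. As $\kappa(r)\ge-2\|\gamma\|_\infty/r$, letting $r\to\infty$ gives $R_1^2\ge4/L$. Their assumption B2 and their rate $\tilde c$ therefore satisfy
\[
\|\gamma\|_\infty\le\frac1{4R_1}\le\frac{\sqrt L}8,\qquad \tilde c\le\frac1{R_1^2}\le\frac L4 .
\]
So whenever their theorem applies, Theorem \ref{thm:main} applies with $\Lambda=L$, $G=\sqrt L/8$, $c=3L/8$ and a numerical $M$. It needs first moments instead of fourth moments. On the other hand, our prefactor is much larger, and we do not recover their contraction with prefactor one in a modified metric.
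\end{remark}

Assumption B1 of \cite{DEGS} implies that $b$ is odd, Lipschitz and dissipative at large distances. At high temperature, these properties alone are enough.

\begin{corollary}[High temperature]\label{cor:temp}
Let $b$ be odd and $\Lambda_1$-Lipschitz. Suppose that, for some $L_1,R>0$,
\[
\langle x-y,b(x)-b(y)\rangle\le-L_1|x-y|^2\qquad\text{whenever }|x-y|\ge R.
\]
Replace $\rmd B_t$ in \eqref{eq:sde} by $\sigma\,\rmd B_t$, where $\sigma\ge85\,R\,\Lambda_1^3L_1^{-5/2}$. Then \eqref{eq:pathwise} and \eqref{eq:Wp} hold with $c=L_1/4$ and $M=C(\Lambda_1/L_1)^4$, and there is exactly one stationary distribution with any prescribed mean.
\end{corollary}

\begin{proof} See Section \ref{sec:proofcor}. \end{proof}

The next proposition shows that the form of the rate in \eqref{eq:pathwise} cannot be improved, and that convergence fails without a smallness condition.

\begin{proposition}[Optimality]\label{prop:sharp}
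Let $d=1$.
\begin{enumerate}
\item[(a)] Fix $0<L\le\Lambda$ and $G>0$. Suppose that $c_*\in\R$ and $M_*<\infty$ have the following property. For every $b$ satisfying \A{a:structure} with these constants, any two solutions with the same marginal laws and the same Brownian motion satisfy $|X_t-Y_t|\le M_*\rme^{-c_*t}|X_0-Y_0|$ almost surely. Then
\[
c_*\le L-\frac2{\sqrt\pi}\,G\sqrt\Lambda .
\]
\item[(b)] For $b(z)=-Lz-6\sqrt L\sin(4\sqrt L\,z)$, equation \eqref{eq:sde} has at least three centred stationary distributions.
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix \ref{app}. \end{proof}

Part (a) concerns the pathwise estimate. We do not know whether convergence in $\W_1$ holds as soon as $G/\sqrt L$ is small, regardless of $\Lambda$.

Finally, the global Lipschitz bound can be dropped, at the price of a threshold that depends on the dimension.

\begin{theorem}[Polynomial growth]\label{thm:poly}
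Assume \A{a:structure} with \eqref{eq:lip} replaced by
\[
|b_0(x)-b_0(y)|\le\Lambda_0(1+|x|^q+|y|^q)|x-y|
\]
for some $q\ge1$. Assume \A{a:small} with $\Lambda=\Lambda_0\big(1+2(25(d+q)/L)^{q/2}\big)$. Let $\mu_t,\nu_t$ be the marginal laws of two centred solutions whose moments of order $4q$ are locally bounded in time. Then
\[
\W_2(\mu_t,\nu_t)+\|\mu_t-\nu_t\|_{\TV}\le M_0\,\rme^{-ct}\qquad\text{for all }t\ge0,
\]
where $M_0$ depends only on $L,\Lambda_0,q,d$ and the moments of order $2q$ of $\mu_0$ and $\nu_0$.
\end{theorem}

\begin{proof} See Section \ref{sec:proofpoly}. \end{proof}

Existence of solutions is not part of Theorem \ref{thm:poly}. For regular gradient interactions we refer to \cite{CGM}.

\section{Regularity of the drift and a delay inequality}\label{sec:tools}

If $X$ solves \eqref{eq:sde}, then $\sqrt\Lambda X_{t/\Lambda}$ solves it for the interaction $\Lambda^{-1/2}b(\Lambda^{-1/2}\,\cdot\,)$. This replaces $(L,\Lambda,G)$ by $(L/\Lambda,1,G/\sqrt\Lambda)$, and our statements are compatible with this scaling. We may therefore take $\Lambda=1$. Then \A{a:small} implies $G<1/5$. Put
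\[
j(t)=\begin{cases}2.2\,(t\wedge1)^{-1/2}&\text{for }0<t<3,\\ 1.7&\text{for }t\ge3.\end{cases}
\]

\begin{proposition}\label{prop:reg}
Assume \A{a:structure} with $\Lambda=1$ and $G\le1/5$.
\begin{enumerate}
\item[(a)] Every solution satisfies $\|\Law(X_t+v)-\mu_t\|_{\TV}\le j(t)|v|$ for all $t>0$ and $v\in\R^d$. In particular, $\gamma*\mu_t$ is Lipschitz with constant $Gj(t)$.
\item[(b)] For every integrable initial value, \eqref{eq:sde} has a strong solution.
\end{enumerate}
\end{proposition}

\begin{proof} See Section \ref{sec:proofreg}. \end{proof}

The proof of (a) uses \eqref{eq:lip} only through the averaged bound
\begin{equation}\label{eq:avlip}
\|b_0*\mu_t(X_t+v)-b_0*\mu_t(X_t)\|_2\le|v|\qquad\text{for }|v|\le1,\ t\ge0.
\end{equation}

By (a), the Lipschitz constant of $b*\mu_t$ is locally integrable in $t$. Every solution is thus the strong solution of the SDE with this fixed drift. Consequently, any two solutions can be realized with the same Brownian motion and with any coupling of their initial laws. Furthermore,
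\begin{equation}\label{eq:onesided}
\langle x-y,b*\mu_t(x)-b*\mu_t(y)\rangle\le-a(t)|x-y|^2,\qquad a(t)=L-Gj(t).
\end{equation}
Now assume \A{a:small} as well, and set $K(s,t)=\exp(-\int_s^ta(u)\,\rmd u)$ and $\lambda=L-1.7G=c+3.3G$. Since $G\int_0^3(j(u)-1.7)\,\rmd u=3.7G<1$, we have
\begin{equation}\label{eq:K}
K(s,t)\le3\rme^{-\lambda(t-s)}\quad\text{for }0\le s\le t,\qquad K(s,t)=\rme^{-\lambda(t-s)}\quad\text{for }3\le s\le t.
\end{equation}
We write $\bar K(s,t)=\sup_{s\le u\le t}K(s,u)$.

\begin{proposition}\label{prop:delay}
Assume \A{a:small} with $L\le\Lambda=1$. Let $k\in\{1,2\}$ and $\psi(t)=A_1\rme^{-ct/k}+A_2$ with $A_1,A_2\ge0$. Let $w,h:(0,\infty)\to[0,\infty)$ be measurable, with $w(t)$ and $\sqrt t\,h(t)$ bounded on bounded sets. Suppose that for all $t>0$, with $s=t-(t\wedge1)/2$,
\begin{align}
w(t)&\le\psi(t)+G\int_0^tK(u,t)h(u)\,\rmd u,\label{eq:d1}\\
h(t)&\le\frac{\bar K(s,t)}{\sqrt{t-s}}\,w(s)+\|kw+Gh+\psi\|_{L^2(s,t)}.\label{eq:d2}
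\end{align}
Then $w(t)+\sqrt{t\wedge1}\,h(t)\le C\psi(t)$ for all $t>0$.
\end{proposition}

\begin{proof} See Section \ref{sec:proofdelay}. \end{proof}

\section{Uniform in time propagation of chaos}\label{sec:chaos}

By Girsanov's theorem, \eqref{eq:particles} is well posed in law under \A{a:structure}. Its centre of mass is a scaled Brownian motion and has to be removed. Let $\Pi x=(x^i-\frac1N\sum_jx^j)_{i=1}^N$ be the orthogonal projection of $\R^{Nd}$ onto the centred configurations. We write $\Pi\nu$ for the image of a measure $\nu$ under $\Pi$.

\begin{theorem}[Entropic propagation of chaos]\label{thm:chaos}
Assume \A{a:structure} and \A{a:small}. Let $\mu_t$ be the marginal laws of a centred solution of \eqref{eq:sde}, and suppose that $m^2=\int|x|^2\mu_0(\rmd x)+2d/L$ is finite. Let $\nu_t^N$ be the law at time $t$ of \eqref{eq:particles}, started from any law with finite second moment. Then for all $N\ge2$ and $t>0$,
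\[
\W_2(\Pi\nu_t^N,\Pi\mu_t^{\otimes N})+\sqrt{t\wedge\Lambda^{-1}}\;\D(\Pi\nu_t^N|\Pi\mu_t^{\otimes N})
\le C\Big(\rme^{-ct/2}\,\W_2(\Pi\nu_0^N,\Pi\mu_0^{\otimes N})+\frac{\Lambda m}L\Big).
\]
\end{theorem}

\begin{proof} See Section \ref{sec:proofchaos}. \end{proof}

The quantities on the left are not normalized by $N$. If $\nu_0^N=\mu_0^{\otimes N}$, the Cauchy--Schwarz inequality therefore bounds the semimetric of \cite{DEGS}, whose cost is $\frac1N\sum_i|(\Pi x)^i-(\Pi y)^i|$, by $C\Lambda m/(L\sqrt N)$ for all times. Solutions with a different initial law can then be compared at the full rate $c$, using \eqref{eq:Wp} and the triangle inequality.

\section{Proofs}\label{sec:proofs}

We begin with two standard entropy estimates. Section \ref{sec:proofs2} derives the results of Section \ref{sec:main} from Propositions \ref{prop:reg} and \ref{prop:delay}. These are proved in Section \ref{sec:proofs3}, which relies only on Section \ref{sec:entropy}. The particle system is treated last.

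\subsection{Entropy estimates}\label{sec:entropy}

Let $\beta:[s,t]\times\R^n\to\R^n$ be Borel and locally bounded, with $\langle x,\beta_u(x)\rangle/(1+|x|^2)$ bounded above. The SDE with drift $\beta$ and unit noise is then well posed in law \cite{SV}. We denote its transition kernel by $P_{s,t}$. Part (b) below is a form of the log-Harnack inequality, proved by the method of \cite{ATW}.

\begin{lemma}\label{lem:entropy}
Let $\rmd Y_u=(\beta_u(Y_u)+\alpha_u)\,\rmd u+\rmd B_u$ on $[s,t]$, where $\alpha$ is progressively measurable, and put $|\alpha|_{s,t}=(\int_s^t\|\alpha_u\|_2^2\,\rmd u)^{1/2}$.
\begin{enumerate}
\item[(a)] We have $\D(\Law(Y_t)\,|\,\Law(Y_s)P_{s,t})\le|\alpha|_{s,t}$.
\item[(b)] Suppose in addition that $\beta_u$ is locally Lipschitz, uniformly in $u$, and that $\langle x-y,\beta_u(x)-\beta_u(y)\rangle\le-a(u)|x-y|^2$. Then for every probability measure $\rho$,
\[
\D(\Law(Y_t)\,|\,\rho P_{s,t})\le\frac{\bar K(s,t)}{\sqrt{t-s}}\,\W_2(\Law(Y_s),\rho)+|\alpha|_{s,t}.
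\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $\int_s^t|\alpha_u|^2\rmd u$ is bounded. Define $Q$ by $\rmd Q/\rmd P=\exp(-\int_s^t\alpha_u\cdot\rmd B_u-\frac12\int_s^t|\alpha_u|^2\rmd u)$. Under $Q$, the process $Y$ solves the SDE with drift $\beta$, and the law of $Y_s$ is unchanged. Since $2H(P|Q)=|\alpha|_{s,t}^2$, the claim follows by data processing.

In general we may assume $|\alpha|_{s,t}<\infty$. Stop $Y$ when $\int_s^\cdot|\alpha_u|^2\rmd u$ reaches a level $l$, and continue it with drift $\beta$ on an enlarged space. The new process equals $Y$ with probability tending to one as $l\to\infty$. We conclude by lower semicontinuity of the entropy.

(b) After enlarging the $\sigma$-field at time $s$, we may take $\xi\sim\rho$ optimally coupled with $Y_s$. On $[s,t)$, solve
\[
\dot Z_u=\beta_u(Y_u)-\beta_u(Y_u-Z_u)-\frac{Z_u}{t-u},\qquad Z_s=Y_s-\xi .
\]
The one-sided bound gives $|Z_u|\le\bar K(s,t)|Z_s|(t-u)/(t-s)$. Hence $Y-Z$ starts at $\xi$ and ends at $Y_t$. Its drift is $\beta_u(Y_u-Z_u)+\alpha_u+Z_u/(t-u)$. Now apply (a) and Minkowski's inequality.
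\end{proof}

\subsection{Proofs for Section \ref{sec:main}}\label{sec:proofs2}

We use the classical symmetrization. For random vectors $\xi,\eta$ with laws $\mu,\nu$, oddness of $b_0$ and \eqref{eq:diss} give
\begin{equation}\label{eq:sym}
\begin{aligned}
\E\langle\xi-\eta,b_0*\mu(\xi)-b_0*\nu(\eta)\rangle
&=\tfrac12\E\langle(\xi-\xi')-(\eta-\eta'),b_0(\xi-\xi')-b_0(\eta-\eta')\rangle\\
&\le-L\big(\|\xi-\eta\|_2^2-|\E(\xi-\eta)|^2\big),
\end{aligned}
\end{equation}
provided the terms are integrable.

\subsubsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $\Lambda=1$. Existence is Proposition \ref{prop:reg}(b). Let $X,Y$ be as in the theorem, and put $w(t)=\W_1(\mu_t,\nu_t)$ and $h(t)=\|\mu_t-\nu_t\|_{\TV}$. These functions are locally bounded, and
\begin{equation}\label{eq:driftdiff}
\|b*\mu_t-b*\nu_t\|_\infty\le w(t)+Gh(t).
\end{equation}

\textbf{Splitting the difference.} Let $\tilde Y$ solve $\rmd\tilde Y_t=b*\mu_t(\tilde Y_t)\,\rmd t+\rmd B_t$ with $\tilde Y_0=Y_0$, and let $\tilde\nu_t$ be its law. Write $X-Y=U+V$, where $U=X-\tilde Y$ and $V=\tilde Y-Y$. Both processes have absolutely continuous paths. By \eqref{eq:onesided} and \eqref{eq:driftdiff},
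\begin{equation}\label{eq:UV}
|U_t|\le K(0,t)|X_0-Y_0|,\qquad |V_t|\le\int_0^tK(u,t)\big(w(u)+Gh(u)\big)\,\rmd u .
\end{equation}
This holds for any coupling of the initial laws. In particular $V_t$ is bounded, so it can be estimated in $L^2$ although $X_t-Y_t$ is only integrable.

\textbf{The inequality \eqref{eq:d1}.} For this step, choose $(X_0,Y_0)$ with $\|X_0-Y_0\|_1=w(0)$. We have
\begin{align*}
\dot V_t={}&\big[b_0*\tilde\nu_t(\tilde Y_t)-b_0*\nu_t(Y_t)\big]+b_0*(\mu_t-\tilde\nu_t)(\tilde Y_t)\\
&+\big[\gamma*\mu_t(\tilde Y_t)-\gamma*\mu_t(Y_t)\big]+\gamma*(\mu_t-\nu_t)(Y_t).
\end{align*}
The last three terms are bounded by $\|U_t\|_1$, $Gj(t)|V_t|$ and $Gh(t)$, respectively. To the first one we apply \eqref{eq:sym}. Since $X_t$ and $Y_t$ have the same mean, $\E V_t=-\E U_t$, and so $L|\E V_t|^2\le\|U_t\|_1\|V_t\|_2$. Therefore, for almost every $t$,
\[
\frac12\frac{\rmd}{\rmd t}\|V_t\|_2^2\le-a(t)\|V_t\|_2^2+\big(2\|U_t\|_1+Gh(t)\big)\|V_t\|_2 .
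\]
We integrate this using $V_0=0$ and $\|U_u\|_1\le K(0,u)w(0)$, and obtain
\[
w(t)\le\|U_t\|_1+\|V_t\|_2\le(1+2t)K(0,t)\,w(0)+G\int_0^tK(u,t)h(u)\,\rmd u .
\]
By \eqref{eq:K} and $1+2t\le G^{-1}\rme^{3.3Gt}$, this gives \eqref{eq:d1} with $\psi(t)=3G^{-1}\rme^{-ct}w(0)$.

\textbf{The inequality \eqref{eq:d2}.} Let $0<s<t$. Let $P_{s,t}$ and $Q_{s,t}$ be the transition kernels for the drifts $b*\mu_u$ and $b*\nu_u$. Lemma \ref{lem:entropy}(b), \eqref{eq:driftdiff} and Pinsker's inequality give
\[
\|\delta_xP_{s,t}-\delta_yQ_{s,t}\|_{\TV}\le\frac{\bar K(s,t)}{\sqrt{t-s}}\,|x-y|+\|w+Gh\|_{L^2(s,t)}.
\]
Integrating over a $\W_1$-optimal coupling of $\mu_s$ and $\nu_s$ yields \eqref{eq:d2} with $k=1$.

\textbf{Conclusion.} By Proposition \ref{prop:delay}, $w(t)+\sqrt{t\wedge1}\,h(t)\le CG^{-1}\rme^{-ct}w(0)$. This proves \eqref{eq:TV}. We now return to an arbitrary initial coupling and insert this bound into \eqref{eq:UV}. We get $|U_t|\le3\rme^{-ct}|X_0-Y_0|$ and
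\[
|V_t|\le\frac CG\,\rme^{-ct}w(0)\int_0^t\frac{\rme^{-3.3G(t-u)}}{\sqrt{u\wedge1}}\,\rmd u\le\frac C{G^2}\,\rme^{-ct}w(0).
\]
This proves \eqref{eq:pathwise}. Both uniqueness statements follow, because any two solutions can be coupled synchronously. Taking $L^p$ norms for a $\W_p$-optimal initial coupling gives \eqref{eq:Wp}.

Finally, the maps $\mu_0\mapsto\mu_t$ form a semigroup on the laws with a given mean, and this space is complete for $\W_1$. For large $T$, the map at time $T$ is a strict contraction. Its unique fixed point is fixed by all maps of the semigroup, since they commute.\qed

\subsubsection{Proof of Corollary \ref{cor:temp}}\label{sec:proofcor}

We use a standard device of coarse geometry: restriction to a net, followed by Lipschitz extension. Let $\mathcal N\subset\R^d$ be a maximal set whose points have mutual distances at least $R$. Put $\eta=\Lambda_1^2/L_1$, and note that $\eta\ge\Lambda_1$. For $x,y\in\mathcal N$, the map $F(x)=b(x)+\eta x$ satisfies
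\[
|F(x)-F(y)|^2\le(\Lambda_1^2-2\eta L_1+\eta^2)|x-y|^2\le(\eta-L_1/2)^2|x-y|^2 .
\]
By Kirszbraun's theorem, $F|_{\mathcal N}$ extends to a map $\tilde F:\R^d\to\R^d$ with Lipschitz constant $\eta-L_1/2$. Then $\tilde b(x)=\tilde F(x)-\eta x$ satisfies \eqref{eq:diss} and \eqref{eq:lip} with $L=L_1/2$ and $\Lambda=2\eta$. It agrees with $b$ on $\mathcal N$, and every point is within distance $R$ of $\mathcal N$. Hence $|b-\tilde b|\le(\Lambda_1+2\eta)R\le3\eta R$. The odd map $b_0(x)=(\tilde b(x)-\tilde b(-x))/2$ satisfies the same three bounds.

The process $X/\sigma$ solves \eqref{eq:sde} for the interaction $b(\sigma\,\cdot\,)/\sigma$. This interaction satisfies \A{a:structure} with the above $L,\Lambda$ and with any $G\ge3\eta R/\sigma$. Since $60\sqrt2<85$, we may take $G=L_1/(20\sqrt\Lambda)$. Theorem \ref{thm:main} then applies with $c=L_1/4$ and $\Lambda/G^2=1600(\Lambda_1/L_1)^4$.\qed

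\subsubsection{Proof of Theorem \ref{thm:poly}}\label{sec:proofpoly}

\textbf{Moments.} Note that $L\le\Lambda_0\le\Lambda$, and hence $G^2\le L$. Put
\[
m_2(t)=\|X_t\|_2^2,\qquad y(t)=\|X_t\|_{2q}^2,\qquad e(t)=-\E\langle X_t,b_0*\mu_t(X_t)\rangle-Lm_2(t).
\]
By \eqref{eq:sym} with $\eta=0$, we have $e\ge0$. It\^o's formula and $2G|x|\le L|x|^2+1$ give
\begin{equation}\label{eq:m2}
\dot m_2\le-Lm_2-2e+d+1 .
\end{equation}
Take expectations in $\langle x-X_t,b_0*\mu_t(x)-b_0*\mu_t(X_t)\rangle\le-L|x-X_t|^2$. Both $X_t$ and $b_0*\mu_t(X_t)$ are centred, so we obtain $\langle x,b_0*\mu_t(x)\rangle\le-L|x|^2+e(t)$ for every $x$. By It\^o's formula,
\[
\frac{\rmd}{\rmd t}\E|X_t|^{2q}\le q\,\E\Big[|X_t|^{2q-2}\big(-L|X_t|^2+2e(t)+d+2q-1\big)\Big].
\]
H\"older's inequality turns this into $\dot y\le-Ly+2e+d+2q-1$. Adding \eqref{eq:m2} eliminates $e$:
\[
\frac{\rmd}{\rmd t}(y+m_2)\le-L(y+m_2)+2(d+q).
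\]
The same holds for the second solution $Y$. Thus the moments of order $2q$ stay bounded. Moreover, there is a time $T$, depending only on the quantities listed in the theorem, such that $\|X_t\|_{2q}$ and $\|Y_t\|_{2q}$ are at most $2\sqrt{(d+q)/L}$ for $t\ge T$.

\textbf{Contraction.} Let $t\ge T$ and $|v|\le\Lambda^{-1/2}$. A difference of two variables with laws in $\{\mu_t,\nu_t\}$, shifted by $v$, has $L^{2q}$ norm at most $5\sqrt{(d+q)/L}$. By the choice of $\Lambda$ and the Cauchy--Schwarz inequality,
\[
\|b_0*\mu_t(X_t+v)-b_0*\mu_t(X_t)\|_2\le\Lambda|v|,\qquad\|b_0*(\mu_t-\nu_t)(Y_t)\|_2\le\Lambda\,\W_2(\mu_t,\nu_t),
\]
and likewise with the two solutions exchanged. Restart at time $T$ and rescale to $\Lambda=1$. The first bound is \eqref{eq:avlip}, so Proposition \ref{prop:reg}(a) and \eqref{eq:onesided} hold for both solutions.

Couple the solutions synchronously, and let $w(t)=\|X_t-Y_t\|_2$ and $h(t)=\|\mu_t-\nu_t\|_{\TV}$. By \eqref{eq:sym}, $\frac12\frac{\rmd}{\rmd t}w^2\le-aw^2+Ghw$. This gives \eqref{eq:d1} with $\psi(t)=3\rme^{-ct}w(0)$. Next, apply Lemma \ref{lem:entropy}(b) to $Y$, with $\beta_u=b*\mu_u$ and $\rho=\mu_s$. The second bound above shows that $\|\alpha_u\|_2\le w(u)+Gh(u)$, so \eqref{eq:d2} holds with $k=1$. Proposition \ref{prop:delay} proves the claim for original times $t\ge T+\Lambda^{-1}$. For smaller $t$ it follows from the moment bounds.\qed

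\subsection{Proofs for Section \ref{sec:tools}}\label{sec:proofs3}

\subsubsection{Proof of Proposition \ref{prop:reg}}\label{sec:proofreg}

(a) Let $\omega(t,v)=\|\Law(X_t+v)-\mu_t\|_{\TV}$. This function is even and subadditive in $v$, so it suffices to consider $|v|\le1$. For all $x$,
\begin{equation}\label{eq:gammashift}
|\gamma*\mu_t(x+v)-\gamma*\mu_t(x)|\le G\,\omega(t,v),
\end{equation}
which reduces the second assertion to the first.

We shift the path, as in \cite{Wa}. Let $\phi$ be smooth and increasing on $[s,t]$, with $\phi(s)=0$ and $\phi(t)=1$. Apply Lemma \ref{lem:entropy}(a) to $X_u+\phi(u)v$, with
\[
\beta_u=b*\mu_u,\qquad \alpha_u=\dot\phi(u)v+\beta_u(X_u)-\beta_u(X_u+\phi(u)v).
\]
By Pinsker's inequality, \eqref{eq:avlip} and \eqref{eq:gammashift},
\begin{equation}\label{eq:boot}
\omega(t,v)\le\Big(\int_s^t\big[(\dot\phi(u)+\phi(u))|v|+G\,\omega(u,\phi(u)v)\big]^2\rmd u\Big)^{1/2}.
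\end{equation}
For $\varepsilon>0$, let $S_\varepsilon$ be the supremum of $\sqrt t\,\omega(t,v)/(|v|+\varepsilon)$ over $0<t\le1$ and $|v|\le1$. It is finite because $\omega\le2$. Take $s=t/2$ and $\phi$ affine. The norms of $\dot\phi$, $\phi$ and $u^{-1/2}$ in $L^2(t/2,t)$ are $\sqrt{2/t}$, $\sqrt{t/6}$ and $\sqrt{\log2}$. Hence \eqref{eq:boot} gives
\[
S_\varepsilon\le\sqrt2+\frac1{\sqrt6}+\frac{\sqrt{\log2}}5\,S_\varepsilon,
\]
and so $S_\varepsilon\le2.2$. Letting $\varepsilon\to0$ proves the claim for $t\le1$. Restarting the solution at time $t-1$ gives $\omega(t,v)\le2.2|v|$ for all $t\ge1$.

Now let $t\ge3$, $s=t-2$ and $\ell=1+2.2/5=1.44$. Choose $\phi(u)=\sinh(\ell(u-s))/\sinh(2\ell)$. By \eqref{eq:boot} and the bound just proved,
\[
\omega(t,v)^2\le|v|^2\int_s^t(\dot\phi+\ell\phi)^2\,\rmd u=\frac{2\ell}{1-\rme^{-4\ell}}\,|v|^2\le2.89\,|v|^2=(1.7|v|)^2 .
\]

(b) Let $\gamma_n$ be the convolution of $\gamma$ with the centred Gaussian law of covariance $n^{-2}\mathrm{Id}$. Then $b_n=b_0+\gamma_n$, $n\ge1$, is Lipschitz and satisfies \A{a:structure} with the same constants. Picard iteration in $L^1$ gives a solution $X^n$ for this interaction, with the given $X_0$ and $B$. Let $\mu^n_t$ be its marginal laws.

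By Gronwall's lemma, $X^n$ and its drift are bounded on $[0,T]$, uniformly in $n$, by a multiple of the integrable variable $1+\E|X_0|+|X_0|+\sup_{t\le T}|B_t|$. So the laws of the $X^n$ are tight. Along a subsequence, $\mu_t^n$ converges in $\W_1$ to some $\mu_t$ for every $t$.

The translation bound in (a) holds for $\mu^n_t$ and, by lower semicontinuity, for $\mu_t$. If $\rho$ is one of these measures, it follows that $\|\gamma_l*\rho-\gamma*\rho\|_\infty\le Gj(t)\sqrt d/l$ for every $l$. Therefore
\[
\|\gamma_n*\mu_t^n-\gamma*\mu_t\|_\infty\le\mathrm{Lip}(\gamma_l)\,\W_1(\mu_t^n,\mu_t)+Gj(t)\sqrt d\,\Big(\frac1n+\frac2l\Big).
\]
Let $n\to\infty$ and then $l\to\infty$. We find that $\|b_n*\mu_t^n-b*\mu_t\|_\infty\to0$ for every $t>0$, and by dominated convergence also in $L^1(0,T)$. The drift $b*\mu_t$ has a locally integrable Lipschitz constant, so the SDE with this drift has a strong solution $X$ started at $X_0$. Gronwall's lemma gives $X^n_t\to X_t$. Hence $\Law(X_t)=\mu_t$, and $X$ solves \eqref{eq:sde}.\qed

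\subsubsection{Proof of Proposition \ref{prop:delay}}\label{sec:proofdelay}

By approximation we may assume $\psi>0$. Put $r=c/k\le1$. Then $\psi$ is non-increasing, and $\psi(u)\le\rme^{r(t-u)}\psi(t)$ for $u\le t$.

\textbf{Short times.} Let $\bar w(t)=\sup_{u\le t}w(u)$ and $\bar h(t)=\sup_{u\le t}\sqrt{u\wedge1}\,h(u)$. For $u\in[s,t]$ we have $u\wedge1\ge t-s$, so $\|h\|_{L^2(s,t)}\le\bar h(t)$. Thus \eqref{eq:d2} and \eqref{eq:K} imply $\bar h\le(3\sqrt2+2)\bar w+\bar h/5+\psi(0)$. Hence $\bar h\le C(\bar w+\psi(0))$. Inserting this into \eqref{eq:d1} gives
\[
\bar w(t)\le\psi(0)+C\int_0^t\frac{\bar w(u)+\psi(0)}{\sqrt{u\wedge1}}\,\rmd u .
\]
By Gronwall's lemma, $\bar w(4)+\bar h(4)\le C\psi(0)\le C\psi(4)$. This proves the claim for $t\le4$.

\textbf{Long times.} Fix $T>4$, and let $w_*$ and $h_*$ be the suprema of $w/\psi$ and $h/\psi$ over $[3,T]$. Both are finite. Let $t\in[4,T]$. By the first step and \eqref{eq:K}, the part $u\le3$ of the integral in \eqref{eq:d1} contributes at most $C\psi(t)$. In \eqref{eq:d2} we have $t-s=1/2$ and $\bar K(s,t)=1$. With $I=(\int_0^{1/2}\rme^{2ru}\rmd u)^{1/2}$, we obtain
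\[
w_*\le C+\frac G{\lambda-r}\,h_*,\qquad h_*\le C+(\sqrt2\,\rme^{r/2}+kI)\,w_*+GI\,h_* .
\]
Consequently $h_*\le C+\theta h_*$, where
\[
\theta=\frac G{\lambda-r}\,(\sqrt2\,\rme^{r/2}+kI)+GI .
\]
We show that $\theta\le0.999$. Note that $G\le(1-c)/5$, since $L\le1$.

If $k=1$, then $\lambda-r=3.3G$ and $I\le\sqrt{(\rme-1)/2}<0.93$. So
\[
\theta\le\frac{\sqrt2\,\rme^{c/2}+0.93}{3.3}+0.186\,(1-c).
\]
The right side is convex in $c\in[0,1]$, and it is below $0.99$ at both endpoints.

If $k=2$, then $\lambda-r=3.3G+r\ge3.3G(1+r)$ and $G\le1/(5(1+r))$. Moreover $\sqrt2\,I\le\rme^{r/2}\le1+r$. So
\[
\theta\le\frac{2\sqrt2}{3.3}+\frac{\sqrt2}{10}<0.999 .
\]
In both cases $h_*\le C$. As $G/(\lambda-r)\le1/3.3$, also $w_*\le C$. These bounds do not depend on $T$.\qed

\subsection{Proof of Theorem \ref{thm:chaos}}\label{sec:proofchaos}

Let $\Lambda=1$. Inequality \eqref{eq:m2} holds in the present setting too, so $\int|x|^2\mu_t(\rmd x)\le m^2$ for all $t$.

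\textbf{The coupling.} Let $\mathbf X$ solve \eqref{eq:particles} with noise $\mathbf B=(B^i)_i$. Choose $\bar{\mathbf X}_0\sim\mu_0^{\otimes N}$ so that $(\Pi\mathbf X_0,\Pi\bar{\mathbf X}_0)$ is $\W_2$-optimal and $(\mathbf X_0,\bar{\mathbf X}_0)$ is independent of $\mathbf B$. Let the components $\bar X^i$ of $\bar{\mathbf X}$ solve \eqref{eq:sde} with noise $B^i$. Then $\bar{\mathbf X}_t\sim\mu_t^{\otimes N}$.

We replace the centre of mass of $\mathbf X$ by an Ornstein--Uhlenbeck process. With $\Pi^\perp=\mathrm{Id}-\Pi$, put
\[
\mathbf Y_t=\Pi\mathbf X_t+\zeta_t,\qquad\rmd\zeta_t=-L\zeta_t\,\rmd t+\Pi^\perp\rmd\mathbf B_t,\qquad\zeta_0=\Pi^\perp\bar{\mathbf X}_0 .
\]
Define vector fields on $\R^{Nd}$ by
\begin{align*}
F^i(x)&=\frac1N\sum_jb_0(x^i-x^j)-L(\Pi^\perp x)^i,& g_t^i(x)&=\gamma*\mu_t(x^i),\\
\Gamma^i_t(x)&=\frac1N\sum_j\gamma(x^i-x^j)-g_t^i(x),&\Theta_t^i(x)&=F^i(x)-b_0*\mu_t(x^i).
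\end{align*}
The drift of \eqref{eq:particles} depends only on $\Pi x$, and it lies in the range of $\Pi$ because $b$ is odd. Hence
\begin{equation}\label{eq:YX}
\rmd\mathbf Y_t=(F+g_t+\Gamma_t)(\mathbf Y_t)\,\rmd t+\rmd\mathbf B_t,\qquad
\rmd\bar{\mathbf X}_t=(F+g_t-\Theta_t)(\bar{\mathbf X}_t)\,\rmd t+\rmd\mathbf B_t .
\end{equation}
Set $w(t)=\|\mathbf Y_t-\bar{\mathbf X}_t\|_2$ and $h(t)=\D(\Law(\mathbf Y_t)|\mu_t^{\otimes N})$. Since $\Pi\mathbf Y=\Pi\mathbf X$, these dominate the two quantities to be estimated. Also, $w(0)=\W_2(\Pi\nu_0^N,\Pi\mu_0^{\otimes N})$.

\textbf{The dissipative part.} For $x,y,v\in\R^{Nd}$,
\[
\langle v,F(x)-F(y)\rangle=\frac1{2N}\sum_{i,j}\langle v^i-v^j,b_0(x^i-x^j)-b_0(y^i-y^j)\rangle-L\langle\Pi^\perp v,\Pi^\perp(x-y)\rangle .
\]
Since $\frac1{2N}\sum_{i,j}|v^i-v^j|^2=|\Pi v|^2$, the field $F$ is $L$-dissipative and $1$-Lipschitz on all of $\R^{Nd}$. Hence $\Theta_t$ is $2$-Lipschitz.

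For fixed $i$, the $N$ variables $b_0(\bar X_t^i-\bar X_t^j)-b_0*\mu_t(\bar X_t^i)$ are orthogonal in $L^2$, as one sees by conditioning on $\bar X_t^i$. Each has second moment at most $2m^2$. Moreover $\|\Pi^\perp\bar{\mathbf X}_t\|_2\le m$, because $\mu_t$ is centred. Therefore
\begin{equation}\label{eq:Theta}
\|\Theta_t(\bar{\mathbf X}_t)\|_2\le3m,\qquad\|\Theta_t(\mathbf Y_t)\|_2\le2w(t)+3m .
\end{equation}

\textbf{The bounded part.} We claim that
\begin{equation}\label{eq:Gamma}
\|\Gamma_t(\mathbf Y_t)\|_2\le G\,(h(t)+2).
\end{equation}
Fix $i$ and let $f=\sqrt N\,|\Gamma_t^i|/G$. Let $\bar f$ be the conditional expectation of $f$ given $x^i$ under $\mu_t^{\otimes N}$. By conditional orthogonality, $0\le\bar f\le1$ everywhere. Changing one variable $x^j$ with $j\ne i$ changes $f$ by at most $2/\sqrt N$. The bounded differences inequality \cite{Mc}, applied conditionally on $x^i$, therefore gives
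\[
\int\rme^{r(f-\bar f)}\,\rmd\mu_t^{\otimes N}\le\rme^{r^2/2}\qquad\text{for all }r\in\R.
\]
Averaging over a centred Gaussian $r$ of variance $\tau\in(0,1)$, we get $\int\rme^{\tau(f-\bar f)^2/2}\,\rmd\mu_t^{\otimes N}\le(1-\tau)^{-1/2}$. By the variational formula for the entropy,
\[
\E\big[(f-\bar f)^2(\mathbf Y_t)\big]\le\frac{h(t)^2-\log(1-\tau)}\tau\le\frac{h(t)^2}\tau+\frac1{1-\tau}.
\]
The infimum over $\tau$ of the right side is $(h(t)+1)^2$. Hence $\|f(\mathbf Y_t)\|_2\le h(t)+2$. Summing the squares over $i$ gives \eqref{eq:Gamma}.

\textbf{Conclusion.} The field $F+g_t$ satisfies the one-sided bound in \eqref{eq:onesided}. By \eqref{eq:YX}, \eqref{eq:Theta}, \eqref{eq:Gamma} and Minkowski's inequality,
\[
w(t)\le K(0,t)w(0)+\int_0^tK(u,t)\big(Gh(u)+2G+3m\big)\,\rmd u .
\]
As $2G\le m$ and $\lambda\ge0.66L$, this gives \eqref{eq:d1} with $\psi(t)=3\rme^{-ct/2}w(0)+20m/L$.

Next, apply Lemma \ref{lem:entropy}(b) to $\mathbf Y$, with $\beta_u(x)=(b*\mu_u(x^i))_i$, $\alpha_u=(\Theta_u+\Gamma_u)(\mathbf Y_u)$ and $\rho=\mu_s^{\otimes N}$. Then $\rho P_{s,t}=\mu_t^{\otimes N}$. The function $w$ is locally bounded, since the drifts have linear growth. Together with \eqref{eq:Theta} and the crude bound $|\Gamma_u|\le2G\sqrt N$, the lemma shows that $\sqrt t\,h(t)$ is bounded on bounded sets. Using \eqref{eq:Gamma} instead, we get $\|\alpha_u\|_2\le2w(u)+Gh(u)+\psi(u)$. This is \eqref{eq:d2} with $k=2$. Proposition \ref{prop:delay} and rescaling complete the proof.\qed

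\appendix
\section{Appendix: proof of Proposition \ref{prop:sharp}}\label{app}

\subsection{The rate of the pathwise contraction}

We let a stiff force near the origin concentrate the law at scale $\Lambda^{-1/2}$, and we place a jump of $\gamma$ far away, where the force is soft. For $n\ge1$, let $b_0^n$ be the continuous odd function with slope $-\Lambda$ on $[0,n]$ and slope $-L$ on $[n,\infty)$. Let $\gamma^n$ be odd, equal to $0$ on $[0,n]$ and to $G\,\mathrm{sgn}(z-2n)$ for $z>n$. Then $b^n=b_0^n+\gamma^n$ satisfies \A{a:structure}. Proposition \ref{prop:reg} applies after rescaling with $\max(\Lambda,25G^2)$ in place of $\Lambda$. So there is a solution $X^n$ with initial law $\rho=N(0,1/(2\Lambda))$. The Lipschitz constant of its drift $\beta_t^n=b^n*\mu_t^n$ is bounded by a locally integrable function of $t$ that does not depend on $n$.

The second moments of $X^n$ are locally bounded in time, uniformly in $n$, and $|b^n(z)+\Lambda z|\le(\Lambda|z|+G)\mathbf 1_{|z|>n}$. Since $X^n$ is centred, $\E|\beta_t^n(X^n_t)+\Lambda X^n_t|\to0$ locally uniformly in $t$. Comparison with the stationary Ornstein--Uhlenbeck process gives $\W_1(\mu_t^n,\rho)\to0$. Hence, for all $t$ and $z$,
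\[
\Phi^n_t(z):=\beta^n_t(2n+z)-\beta_t^n(2n)\longrightarrow\Phi(z):=-Lz+G\,\mathrm{erf}(\sqrt\Lambda\,z).
\]

Apply the hypothesis to two solutions with drift $\beta^n$ and independent initial values of law $\rho$. A solution depends continuously on its initial point and on the driving path, and both have laws of full support. So the assumed bound holds for all initial points and all continuous driving paths starting at $0$. Choose the path $t\mapsto-\int_0^t\beta_u^n(2n)\,\rmd u$, for which the solution started at $2n$ is constant. It follows that all solutions of $\dot z=\Phi_t^n(z)$ satisfy $|z_t|\le M_*\rme^{-c_*t}|z_0|$. By Gronwall's lemma and dominated convergence, the same is true for $\dot z=\Phi(z)$. Letting $z_0\to0$ gives $\rme^{\Phi'(0)t}\le M_*\rme^{-c_*t}$ for all $t$. As $\Phi'(0)=-L+2G\sqrt{\Lambda/\pi}$, part (a) follows.\qed

\subsection{Several stationary distributions}

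By scaling we may take $L=1$. Let $\rho_a(\rmd x)\propto\exp(-x^2+a\cos4x)\,\rmd x$ and $r(a)=\int\cos(4x)\,\rho_a(\rmd x)$. Since $\rho_a$ is even, $b*\rho_a(x)=-x-6r(a)\sin4x$. Hence $\rho_a$ is stationary whenever $f(a):=3r(a)-a$ vanishes. Clearly $f(-3)>0$, $f(0)=3\rme^{-4}>0$ and $f(3)<0$. It remains to show that $f(-1)<0$.

Under $\rho_0$, the angle $4x$ modulo $2\pi$ has density $p(\vartheta)=1+2\sum_{n\ge1}\rme^{-4n^2}\cos n\vartheta$ with respect to the uniform law, and $|p-1|\le0.04$. The sign of $f(-1)$ is that of
\[
\frac1{2\pi}\int_0^{2\pi}(1+3\cos\vartheta)\,\rme^{-\cos\vartheta}p(\vartheta)\,\rmd\vartheta\le1.16\,I_0(1)-3I_1(1),
\]
where $I_0,I_1$ are the modified Bessel functions. Their power series give $I_0(1)<1.27$ and $I_1(1)>1/2$, so the right side is negative. Thus $f$ has a zero in each of the intervals $(-3,-1)$, $(-1,0)$ and $(0,3)$, which proves part (b).\qed

\end{document}
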